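# A Rabin-type Theorem for Unfoldings of Safe Petri Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Rabin's theorem, the computation tree of a finite automaton has a decidable monadic second-order (MSO) theory. For a finite 1-safe Petri net, the tree is replaced by an event structure, the unfolding, whose theory may be undecidable. Connected communication is known to guarantee decidability. Thiagarajan and Yang conjectured that grid-freeness is the exact condition; Chalopin and Chepoi refuted this and left the characterisation open. We prove that the theory is decidable if and only if the Hasse diagram of the unfolding has finite tree-width. The proof resembles a recent construction for connectedly communicating processes, which cuts from a view the part shared with all potential partners. It gives a procedure that halts exactly on the nets with a decidable theory, and then interprets the unfolding in a regular tree. We also prove that this set of nets is undecidable, so that no decidable condition can repair the conjecture.

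## 1 Introduction

Finite 1-safe Petri nets and asynchronous automata [Zie87] are the standard finite-state models of concurrency. The branching behaviour of such a system is its *unfolding* [NPW81], which contains every event of every execution, ordered by causality. For a sequential system the unfolding is a regular tree, and its MSO theory is decidable [Rab69]. With concurrency this fails: an example of Walukiewicz, reported in [TY14], has an undecidable theory. This raises the question of which systems have a decidable one.

Several partial answers are known. Madhusudan [Mad03] obtained decidability for all systems when set quantifiers are restricted to conflict-free sets. For the full logic, Madhusudan, Thiagarajan and Yang [MTY05] proved decidability for *connectedly communicating processes*, where two processes that stay out of contact for too long never communicate again. Thiagarajan and Yang [TY14] showed that a certain grid pattern causes undecidability, and conjectured that it is the only obstacle.

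Chalopin and Chepoi [CC19] disproved this conjecture. They also settled the corresponding problem for the graph of global configurations: its theory is decidable exactly when it has finite tree-width, or equivalently is context-free [MS85]. (Cayley graphs of groups behave in the same way [KL05].) For the unfolding, their condition is sufficient but not necessary, since two processes that never interact already generate a grid of configurations. They show that it becomes necessary when an extra event is placed above every configuration, and present this as a partial answer to the question [CC19, Section 2.3].

We give a complete answer. The theory of an unfolding is decidable if and only if its Hasse diagram has finite tree-width (Theorem 7). Necessity is a routine use of Seese's theorem, and the new direction is sufficiency. We then show that the property is semi-decidable but undecidable, even for grid-free nets (Theorem 13).

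Our method resembles the Zielonka-type constructions of Bérard, Monmege, Srivathsan and Sur [BMSS25, BMSS26], which concern synthesis. In [BMSS26], a process cuts the parts of its view that are shared with the partners it may still communicate with, and replaces them by states of a sequential automaton. The set of partners splits as the run proceeds. We apply similar operations, named after theirs, to sets of alternative executions. Two executions are partners if some future event can see both, and a class of partners is stored with its common prefix cut. We show that finite tree-width forces the remainder to be bounded. These classes play the role of the frontiers of ends in [MS85], and of the clusters of [CC19], whose name we keep.

Section 2 fixes the notation, and Section 3 introduces clusters. The characterisation is in Section 4 and the undecidability result in Section 5. Proofs omitted from the body are given in full in the appendices.

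## 2 Preliminaries

**Traces.** A *concurrent alphabet* is a finite set $\Sigma$ with a symmetric, irreflexive independence relation. A *trace* is a class of words modulo the exchange of adjacent independent letters. These words are its *linearisations*, and the trace can be seen as a labelled partial order on their positions. We write $|t|$ for its length, and $s\le t$ when $s$ is a *prefix* of $t$, that is, $t=su$ for some trace $u$.

**Views.** A trace is *prime* if it has exactly one maximal position. The *view* of a position is the prime prefix formed by that position and all those below it. We identify a trace with the set of views of its positions, and use the following standard facts [DR95].

- The prefix order is inclusion, and $s\cap t$ is the greatest common prefix of $s$ and $t$.
- If $s$ and $t$ have a common extension, then $s\cup t$ is the least one. In that case $s=zs'$, $t=zt'$ and $s\cup t=zs't'$, where $z=s\cap t$ and all letters of $s'$ are independent of all letters of $t'$.
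- Concatenation is cancellative.

The size $\rho(s,t)$ of the symmetric difference of $s$ and $t$ is a distance on traces.

**Systems and unfoldings.** A *system* $\mathcal A$ is a deterministic finite automaton over a concurrent alphabet, with a partial transition function, that has the *diamond property*: $q\xrightarrow{ab}q'$ implies $q\xrightarrow{ba}q'$ for independent $a,b$. It can thus read traces.

The *events* of $\mathcal A$ are the prime traces readable from the initial state. We assume that their set $E$ is nonempty. The *unfolding* is the structure $(E,\le,(E_a)_{a\in\Sigma})$, where $E_a$ contains the events whose maximal position has label $a$. The *Hasse graph* $H$ is the undirected graph joining every event to its immediate predecessors.

The reachable markings of a finite 1-safe net form a system. Its letters are the transitions of the net, which are independent when they share no place. Its unfolding is the structure studied in [TY14, CC19]. Conversely, nets realise all the causal orders that systems do.

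**Lemma 1.** *From a system one can compute a finite 1-safe net whose unfolding has an isomorphic order.*

**Tree-width.** The tree-width of an infinite graph is the supremum of those of its finite subgraphs. We need two facts about it, the second being an instance of the bramble bound [ST93].

**Theorem 2** ([See91]). *Let $\mathcal K$ be a class of finite graphs. If one can decide whether an MSO sentence, with quantification over sets of vertices and sets of edges, has a model in $\mathcal K$, then $\mathcal K$ has bounded tree-width.*

**Lemma 3.** *Suppose that a graph contains $k$ pairwise disjoint finite connected sets, called rows, and $k$ pairwise disjoint finite connected sets, called columns. If every row meets every column, its tree-width is at least $k-1$.*

## 3 Systems with bounded lag

Call a trace *visible* if it is a prefix of an event. A readable trace is invisible when its maximal positions can never all be gathered in one view.

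Visibility is a finite-state property. Enrich $\mathcal A$ with the set of labels of the maximal positions: on reading $a$, this set loses the letters dependent on $a$ and then gains $a$. Accept when the set is a singleton, and keep only the states that are reachable and can reach an accepting state. The resulting automaton $\mathcal V$ has the diamond property, accepts $E$, and reads exactly the visible traces.

We write $\delta$ for the transition function of $\mathcal V$, $q_0$ for its initial state and $m$ for its number of states. Every visible trace extends to an event by fewer than $m$ letters.

**Definition 4.** Two traces are *partners*, written $x\frown y$, if they have the same length and are prefixes of a common event. A *cluster* of level $n$ is a class of the transitive closure of $\frown$ on the visible traces of length $n$. Its *core* is the intersection $u$ of its members, and its *lag* is $n-|u|$. The system has *bounded lag* if the lags of its clusters are bounded.

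**Example 5.** Let $a$ and $b$ be local actions of two processes, and let $c$ be shared by both.

1. If the system reads exactly the words over $\{a,b\}$, only the traces $a^n$ and $b^n$ are visible. All lags are $0$, although the configurations form a grid.
2. If it reads all words, then $a^nb^nc$ is an event. Hence $a^n\frown b^n$, and the lag is unbounded.
3. Suppose that it reads the words in which any two occurrences of $b$ are separated by a $c$. The clusters are the sets $\{u\}$ and $\{ua^{i+1},ua^ib\}$, where $u$ is empty or ends with $c$. All lags are at most $1$. The processes are not connectedly communicating, since $c$ can follow $a^n$ for every $n$.

To bound the lag, it suffices to bound distances.

**Lemma 6.** *A cluster of $\rho$-diameter at most $D$ has lag at most $D|\Sigma|$.*

## 4 Construction for systems with a decidable theory

Our main result is the following. A labelled tree is *regular* if it is finitely branching and has finitely many subtrees up to isomorphism.

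**Theorem 7.** *For every system, and in particular for every finite 1-safe Petri net, the following are equivalent:*

1. *the MSO theory of the unfolding is decidable;*
2. *the Hasse graph has finite tree-width;*
3. *the system has bounded lag;*
4. *the unfolding is MSO-interpretable in a regular tree.*

*Moreover, there is a procedure that halts exactly when these conditions hold, and then returns the tree and the interpretation.*

**Overview.** Rabin's theorem gives (4) ⇒ (1). For (3) ⇒ (4), we arrange the clusters in a tree and show that it can be generated without storing the cores. We then turn to (1) ⇒ (2) ⇒ (3), where a cluster of large lag provides the rows and columns of Lemma 3.

**States.** The *summary* of a cluster $K$ with core $u$ is the pair $(q,S)$, where $q=\delta(q_0,u)$ and $S=\{s\mid us\in K\}$. The traces in $S$ have length equal to the lag of $K$. Thus there are finitely many summaries if and only if the lag is bounded. The only cluster of level $0$ has summary $(q_0,\{\varepsilon\})$.

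**Expand, split and cut.** The successors of $(q,S)$ are computed in three steps.

- *Expand.* Form $S'=\{sa\mid s\in S,\ a\in\Sigma,\ \delta(q,sa)\text{ is defined}\}$.
- *Split.* Relate two members of $S'$ if they have a common extension readable from $q$ in $\mathcal V$. Only the least common extension needs testing. Partition $S'$ by the transitive closure of this relation.
- *Cut.* For each class $X$, with greatest common prefix $v$, return $(\delta(q,v),\{s\mid vs\in X\})$.

**Lemma 8.** *Let $K$ have core $u$ and summary $(q,S)$. For every class $X$, the set $uX$ is a cluster with core $uv$, whose summary is the pair returned for $X$. Every cluster of positive level arises from exactly one $K$ and one $X$.*

We call the clusters $uX$ the *children* of $K$. The procedure of Theorem 7 closes the initial summary under successors. By Lemma 8, it halts exactly when the lag is bounded.

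**Example 9.** In Example 5(3), the set $\{a,b\}$ expands to $\{aa,ab,ac,bc\}$. This splits into $\{aa,ab\}$, $\{ac\}$ and $\{bc\}$. Cutting $a$ from the first class gives $\{a,b\}$ again. Along this branch the old event $b$ is kept forever, while ever deeper events are cut. As in [BMSS26], what may be cut is determined by the partners, and not by age.

**Interpreting the unfolding.** Suppose that the lag is bounded. In the tree of clusters, label each node by its summary $(q,S)$ and by the trace $v$ that was cut to obtain it, with $v=\varepsilon$ at the root. Add below the node one leaf labelled $s$ for each $s\in S$. This leaf stands for $us$, where $u$ is the core, so the leaves are in bijection with the visible traces.

The length of $v$ is at most one more than the lag of the parent. There are therefore finitely many labels. Each determines its subtree, so the tree is regular.

Consider a leaf $s$ below $K$ and a leaf $s'$ below $K'$. They stand for traces $x$ and $xa$ exactly when $K'$ is a child of $K$ and $sa=v's'$, where $v'$ is the cut recorded at $K'$. These *$a$-steps* are first-order definable. The prefix order is the reflexive transitive closure of all steps, so it is MSO-definable. Finally, $E_a$ consists of the leaves whose only incoming step is an $a$-step. This proves (3) ⇒ (4).

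**From decidability to bounded lag.** Sets of edges of $H$ can be coded by sets of events, so Theorem 2 applies.

**Lemma 10.** *If the unfolding has a decidable MSO theory, then $H$ has finite tree-width.*

We then use Lemma 3 twice. The first use shows that two partners are close.

**Lemma 11.** *Suppose that $H$ has finite tree-width. If $x,y$ are prefixes of a visible trace and $|x|\le|y|$, then $|x\setminus y|<m$.*

This excludes the grids of [TY14], but a long chain of partners could still connect distant traces. The second use excludes such chains, and completes the proof of Theorem 7.

**Lemma 12.** *If $H$ has finite tree-width, then the system has bounded lag.*

## 5 Testing bounded lag

Connected communication can be tested effectively [BMSS26]. The exact condition cannot.

**Theorem 13.** *The set of finite 1-safe nets whose unfolding has a decidable MSO theory is recursively enumerable, and the halting problem many-one reduces to it. The nets produced by the reduction are grid-free.*

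**Overview.** We build traces that behave like a Gray code: an old letter can be changed only when it is followed by a constant streak $\mathsf L^k$ or $\mathsf R^k$. To change old letters at two different positions, a chain of partners must take the suffix from one streak to the other. This passage runs a circuit on data carried by the suffix, and each wire of the circuit is a smaller passage of the same kind.

The circuit simulates a Turing machine on the leading zeros of its data, and gets stuck if the machine halts there. It also forces passages on many other data words, so that long blocks of zeros cannot be avoided. Restarting a computation at every scale is an idea of Hooper [Hoo66], and working in occupied memory that must be restored is the theme of catalytic computation [BCK+14].

**Circuits.** Fix a set of digits $\Delta=\{0,\dots,N-1\}$. A *circuit* has a finite set $W$ of *wires* and finitely many *gates*. Two wires $\mathsf L,\mathsf R$ are *outer* and the others are *inner*. A gate $(w,w',\xi,Z)$ consists of:

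- two distinct wires $w,w'$;
- a *side* $\xi\in\{\mathsf L,\mathsf R\}\setminus\{w,w'\}$;
- a nonempty prefix-closed regular language $Z$ over $\Delta\times\Delta$, seen as a set of pairs of words of equal length.

A circuit defines undirected graphs $G_k$ on $W\times\Delta^k$ and $\Gamma_n$ on $W^n\times\Delta^n$. For each gate $(w,w',\xi,Z)$ and each $(t,t')\in Z$ of length $k$, the graph $G_k$ joins $(w,t)$ to $(w',t')$. For $n>k$, the graph $\Gamma_n$ joins
$$(u\,w\,\xi^k,\ p\,a\,t)\quad\text{to}\quad(u\,w'\,\xi^k,\ p\,a\,t')$$
for all $u\in W^{n-k-1}$, $p\in\Delta^{n-k-1}$ and $a\in\Delta$. Words over $W$ are called *addresses*.

The circuit is *open* if, for every $t\in\Delta^*$, some path of $G_{|t|}$ joins $(\mathsf L,t)$ to $(\mathsf R,t)$ through inner wires only. It is *blocked* if, for some $s\ge1$, no path of $\Gamma_s$ leads from address $\mathsf L^s$ to address $\mathsf R^s$.

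**Lemma 14.** *From a Turing machine one can compute a circuit that is blocked if the machine halts on the empty tape, and open otherwise.*

**From addresses to traces.** Consider an address $w_1\cdots w_n$ that begins with an inner wire. A *streak* is a maximal factor in $\mathsf L^+$ or $\mathsf R^+$. The position just before a streak is the *anchor* of the streak and of each of its positions. Bounded time-stamps let us make each streak concurrent with its anchor.

**Lemma 15.** *One can compute a concurrent alphabet $\Theta$ and a deterministic letter-to-letter transducer that labels such addresses by words over $\Theta$, so that:*

- *(a) two positions $j<i$ are unordered in the resulting trace if and only if $j$ is the anchor of $i$;*
- *(b) the label of a position $i$ with anchor $j$ depends only on $i$ and $w_1\cdots w_{j-1}$.*

**The system.** A *code* is a word built on such an address. Its $i$-th letter records the wire $w_i$, the label given by Lemma 15, and the following data, which assign a *digit* to each position.

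- If $w_i$ is inner, the letter records a digit. This is the digit of position $i$.
- If $i$ lies in a streak $\xi^k$ with anchor $j$, the letter records a gate, the digit of position $j$, and a pair of digits. The gate is constant along the streak, has side $\xi$, and has $w_j$ among its two wires. The pairs along the streak must spell a word of its language $Z$. The digit of position $i$ is the component of its pair that corresponds to $w_j$.

Two letters are independent when their labels in $\Theta$ are. Together with the empty word, the codes form a prefix-closed regular language.

**Lemma 16.** *From a circuit with at least one inner wire, one can compute a system that reads exactly the prefixes of the traces of codes. Its lag is unbounded if the circuit is open, and bounded if the circuit is blocked.*

*Proof of Theorem 13.* Recursive enumerability follows from the procedure of Theorem 7. Given a machine, Lemmas 14 and 16 produce a system that has bounded lag if and only if the machine halts. Lemma 1 gives a net with the same Hasse graph. By Theorem 7, applied to the system and to the net, the theory of the net is decidable if and only if the machine halts.

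A grid in the sense of [TY14] includes two mutually concurrent infinite chains $(x_i)$ and $(y_j)$, with an event above $x_i$ and $y_j$ for all $i,j$. Some code would then contain $x_0,x_1,y_0,y_1$. The last of these four positions would be unordered with two earlier ones, contrary to Lemma 15(a). ∎

## 6 Conclusion and perspectives

The unfolding of a finite 1-safe net has a decidable MSO theory exactly when cutting the part shared by each class of partners leaves a bounded remainder. Every decidable case therefore reduces to Rabin's theorem, by one uniform procedure, although no algorithm recognises these cases.

Our reduction makes no attempt to keep the architecture small. It remains to determine over which communication architectures bounded lag is decidable.

## A Proofs of Sections 2 and 3

*Proof of Lemma 1.* Take one process for each dependent pair $\{a,b\}$, including $a=b$, and let it take part in exactly these letters. This distribution induces the given independence relation.

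By [GGMW10], one can compute a deterministic asynchronous automaton for the language of readable traces that is *locally rejecting*: a process is in a rejecting local state exactly when its view has no extension in the language. Here this means that its view is unreadable. Delete the transitions that enter a rejecting state. A prime trace then has a run if and only if it is an event of the system.

Form the net with one place per local state and one transition per remaining transition. It is 1-safe, with one token per process. By determinism, its events correspond bijectively to the prime traces that have a run, and the causal order is the same. ∎

*Proof of Lemma 3.* Take a tree decomposition of the subgraph induced by the rows $R_i$ and the columns $C_j$. The sets $R_i\cup C_j$ are connected and intersect pairwise. The bags meeting each of them therefore form pairwise intersecting subtrees, which have a common node. Its bag meets every row or every column, since otherwise it would miss some $R_i\cup C_j$. Hence it has at least $k$ elements. ∎

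*Proof of Lemma 6.* Fix a member $x$ of the cluster. An event $e\in x$ outside the core is missing from some member $y$, and so is every event of $x$ above $e$. Events of $x$ with the same label form a chain, so $e$ is among the last $D$ events of $x$ with its label. ∎

## B Proofs of Section 4

*Proof of Lemma 8.* Let $K$ have level $n$. Then $uS'$ is the set of visible traces of length $n+1$ that have a prefix in $K$.

If $x'\frown y'$ have length $n+1$, possibly with $x'=y'$, all their prefixes of length $n$ are partners. So the length-$n$ prefixes of the members of a cluster of level $n+1$ all lie in one cluster. It follows that, as $K$ varies, the sets $uS'$ are disjoint, cover level $n+1$, and are unions of clusters.

By cancellation, the common extensions of $us$ and $us'$ are the traces $ur$ where $r$ extends both $s$ and $s'$. Such a trace is visible exactly when $\delta(q,r)$ is defined. Hence the split step computes the clusters inside $uS'$. Again by cancellation, the core of $uX$ is $uv$. ∎

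*Proof of Lemma 10.* The immediate predecessors of an event are pairwise unordered, so they have distinct labels. An edge of $H$ is thus determined by its upper end and the label of its lower end. A set of edges can therefore be coded by $|\Sigma|$ sets of events.

Finiteness is also definable. Let the height of an event be the size of a longest chain ending in it. An event of height $h$ has length at most $h|\Sigma|$, so each height contains finitely many events. An event of height $h+1\ge2$ lies above one of height $h$. By König's lemma, a set of events is infinite if and only if its downward closure has a nonempty subset without a maximal element.

Satisfiability over the finite induced subgraphs of $H$, with edge quantification, thus reduces to the theory of the unfolding. Theorem 2 concludes. ∎

*Proof of Lemma 11.* Suppose that $|x\setminus y|\ge m$. Then also $|y\setminus x|\ge m$. Write $x=zx'$ and $y=zy'$ with $z=x\cap y$.

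By pigeonhole, $x'=x_1\alpha x_2$ and $y'=y_1\beta y_2$, where the nonempty words $\alpha$ and $\beta$ label loops of $\mathcal V$ at $\delta(q_0,zx_1)$ and $\delta(q_0,zy_1)$. The trace $u=zx_1y_1$ is a prefix of $x\cup y$, so it is visible. Since $x'$ and $y'$ are independent, both $\alpha$ and $\beta$ label loops at $\delta(q_0,u)$. Choose $w$ leading from this state to an accepting one. Then
$$e_{ij}=u\alpha^i\beta^jw=u\beta^j\alpha^iw$$
is an event for all $i,j$.

Let $J$ be a set of $k$ positive multiples of $|w|+1$. For $i,j\in J$, let $f_i$ and $g_j$ be the views of the last positions of $u\alpha^i$ and $u\beta^j$. Put
$$R_i=\{e\in E\mid \exists j\in J,\ f_i\le e\le e_{ij}\},\qquad C_j=\{e\in E\mid \exists i\in J,\ g_j\le e\le e_{ij}\}.$$
These sets are finite and connected in $H$, and $e_{ij}\in R_i\cap C_j$.

Let $a$ be the last letter of $\alpha$, and let $n_i$ be its number of occurrences in $u\alpha^i$. All these occurrences lie in $f_i$, and $a$ does not occur in $\beta$. So every member of $R_i$ has between $n_i$ and $n_i+|w|$ occurrences of $a$. These intervals are disjoint for distinct $i\in J$, hence so are the rows. The columns are disjoint by symmetry. As $k$ is arbitrary, Lemma 3 contradicts finite tree-width. ∎

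*Proof of Lemma 12.* For each nonempty visible trace $x$, fix a longest event $\gamma(x)\le x$. The trace $x$ is the union of its at most $|\Sigma|$ maximal events. By Lemma 11, each has fewer than $m$ positions outside $\gamma(x)$. Hence $|\gamma(x)|\ge|x|-|\Sigma|m$. Put $B=(|\Sigma|+4)m$.

*Links.* Let $x,y$ be nonempty and visible, with $x\frown y$ or $y=xa$ for a letter $a$. The trace $x\cup y$ is visible and, by Lemma 11, has length at most $|x|+m$. It extends to an event $g$ with $|g|\le|x|+2m$.

Choose a path of $H$ that ascends from $\gamma(x)$ to $g$ and descends to $\gamma(y)$, and call it the *link* from $x$ to $y$. Each event $f$ on it is a prefix of $g$ of length at least $|x|-|\Sigma|m$. Therefore
$$\rho(f,x)\le\rho(f,g)+\rho(g,x)\le B.\tag{$*$}$$

*Distant traces.* Suppose that the lag is unbounded. Fix $k\ge2$ and put $h=k(2B+1)$. By Lemma 6, clusters have arbitrarily large diameters. Along a chain of partners, the distance from the starting point changes by less than $2m$ at each step, by Lemma 11. So some cluster $K$ contains traces $x_1,\dots,x_k$ at pairwise distances greater than $2(h+B)$. In particular, its level $n$ exceeds $h$.

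Fix a linearisation of each $x\in K$, and let $x[\ell]$ be its prefix of length $\ell$. Note that $x\frown y$ implies $x[\ell]\frown y[\ell]$.

*Rows.* For $1\le i\le k$, put $\ell_i=n-i(2B+1)$. Let $R_i$ be the union of the links from $x[\ell_i]$ to $y[\ell_i]$, over all partners $x\frown y$ in $K$. It is connected because $K$ is a cluster. By $(*)$, its events have lengths within $B$ of $\ell_i$. The rows are thus disjoint.

*Columns.* Let $C_j$ be the union of the links from $x_j[\ell]$ to $x_j[\ell+1]$, for $n-h\le\ell<n$. It is connected. By $(*)$, its events are within distance $h+B$ of $x_j$. The columns are thus disjoint.

Finally, $\gamma(x_j[\ell_i])\in R_i\cap C_j$. As $k$ is arbitrary, Lemma 3 contradicts finite tree-width. ∎

## C Proofs of Section 5

### Proof of Lemma 14

Take the machine to be deterministic, with a one-way infinite tape, and write its configuration at time $i$ on exactly $i+1$ cells. Choose $N$ so that the digits can represent all cell contents and a further marker $\sharp\ne0$. We obtain a partial function $\mathrm{next}$ on $\sharp$-free words, which maps $\varepsilon$ to the initial configuration and has the following properties:

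- $|\mathrm{next}(c)|=|c|+1$;
- the pairs $(c\sharp0,\mathrm{next}(c)\sharp)$ form a regular language over $\Delta\times\Delta$;
- the orbit of $\varepsilon$ is finite if and only if the machine halts.

We identify $\Delta^k$ with $\mathbb Z/N^k\mathbb Z$, least significant digit first, and put $\mu=2N+1$.

**The circuit.** The inner wires are $\mathsf x_0,\dots,\mathsf x_{\mu-1},\mathsf y,\mathsf p,\mathsf q$. To each wire $w$ we attach a length-preserving *decoding* $\varphi_w\colon\Delta^*\to\Delta^*$.

- For $\mathsf L$, $\mathsf R$ and $\mathsf y$, it is the identity.
- For $\mathsf x_i$, it is the inverse of $t\mapsto\mu t+i$. This map is a bijection of each $\Delta^k$, since $\mu$ and $N$ are coprime.
- For $\mathsf p$ and $\mathsf q$, it replaces by $0$ all digits up to and including the first $\sharp$, or all digits if there is no $\sharp$.

Each decoding is computed by a deterministic letter-to-letter transducer, and so commutes with taking prefixes.

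Consecutive wires $w,w'$ in the chain $\mathsf L,\mathsf x_0,\dots,\mathsf x_{\mu-1},\mathsf y$ are joined by a gate with language $\{(t,t')\mid\varphi_w(t)=\varphi_{w'}(t')\}$. The sides of these gates alternate, beginning with $\mathsf R$.

There are four more gates, all of side $\mathsf L$. Their languages are the prefix closures of the following sets, where $c$ ranges over $\sharp$-free words.

| Gate | Wires | Pairs |
|---|---|---|
| bypass | $\mathsf y,\mathsf R$ | $(t,t)$, where $t$ does not begin with $0$ |
| start | $\mathsf y,\mathsf p$ | $(0t,\sharp t)$ |
| step | $\mathsf p,\mathsf q$ | $(t,t)$ and $(c\sharp0t,\ \mathrm{next}(c)\sharp t)$ |
| erase | $\mathsf p,\mathsf R$ | $(c\sharp t,\ 0^{\lvert c\rvert+1}t)$, where $t$ does not begin with $0$ |

By inspection, $\varphi_w(t)=\varphi_{w'}(t')$ whenever $(w,t)$ and $(w',t')$ are adjacent in $G_k$.

**If the machine does not halt.** The chain leads from $(\mathsf L,t)$ to $(\mathsf y,t)$. If $t$ does not begin with $0$, take the bypass. Otherwise write $t=0^{i+1}t'$, where $t'$ does not begin with $0$. The start gate leads to $(\mathsf p,\sharp0^it')$. Going $i$ times to $\mathsf q$ and back leads to $(\mathsf p,\mathrm{next}^i(\varepsilon)\sharp t')$, and the erase gate then leads to $(\mathsf R,t)$. The circuit is open.

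**If the machine halts.** Let $c_*$ be the last word in the orbit of $\varepsilon$, and put $d=|c_*|+2$. We first show:

> (†) In $G_d$, the vertex $(\mathsf L,0^d)$ is not connected to $(\mathsf R,0^d)$.

This is Post's argument for running a deterministic machine in both directions [Pos47]. Let $X$ be the set of words $c\sharp0^{d-|c|-1}$ such that the orbit of $c$ ends with $c_*$. For these words $|c|\le|c_*|$, so the marker is followed by a $0$.

Consider the vertices of $\{\mathsf p,\mathsf q\}\times X$, together with the vertices on the chain that decode to $0^d$. Since $\mathrm{next}$ is a function, a step edge with one end in this set has both ends in it. The same holds for chain edges and start edges. No bypass or erase edge touches the set. This proves (†).

Next, extend decoding to the vertices of $\Gamma_n$ by
$$\Phi(\varepsilon,\varepsilon)=\varepsilon,\qquad\Phi(wz,at)=a\,\varphi_w(\Phi(z,t)).$$
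Then $\Phi(\xi^k,t)=t$ for $\xi\in\{\mathsf L,\mathsf R\}$. The graph $\Gamma_{k+1}$ consists of copies of $\Gamma_k$ indexed by $W\times\Delta$, with additional edges from $(w\xi^k,at)$ to $(w'\xi^k,at')$. By induction, $\Phi$ is constant along edges. So a path from address $\mathsf L^k$ to address $\mathsf R^k$ has the same digits at both ends. Let $P_k\subseteq\Delta^k$ be the set of digit words for which such a path exists.

Let $at\in P_{k+1}$, and take a path witnessing this. It has two consequences.

1. The map $(wz,at')\mapsto(w,\Phi(z,t'))$ turns the path into a walk of $G_k$ from $(\mathsf L,t)$ to $(\mathsf R,t)$. Hence $0^{d+1}\notin P_{d+1}$, by (†).
2. Each wire $\mathsf x_i$ separates $\mathsf L$ from $\mathsf R$ in the circuit, and its two gates have opposite sides. So the path crosses the copy $(\mathsf x_i,a)$ between the addresses $\mathsf L^k$ and $\mathsf R^k$. The digits at the ends of this crossing decode to $t$ under $\varphi_{\mathsf x_i}$. Hence $\mu t+i\in P_k$ for all $0\le i<\mu$.

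Suppose that $P_{k+1}$ contains the residues of $\lambda$ consecutive natural numbers. Their quotients by $N$ form at least $\lambda/N$ consecutive numbers. By item 2, $P_k$ contains the residues of at least $\mu\lambda/N\ge2\lambda$ consecutive numbers.

Choose $h$ with $2^h\ge N^{d+1}$. If $P_{d+1+h}$ were nonempty, then $P_{d+1}$ would be all of $\Delta^{d+1}$, contradicting item 1. The circuit is blocked. ∎

### Proof of Lemma 15

Divide the address into *blocks*, namely the streaks and the single inner wires. Let $T_i$ consist of position $i$ and its anchor, if it has one. Put $T_i=\emptyset$ for $i\le0$.

We give each position a colour. Put $f_0=0$. Let $f_i$ be the least natural number that differs from $f_{i-1}$ and from the colours of the positions in $T_{i-2}\cup T_{i-3}$. Thus $f_i\le5$. All positions of a block that starts at $i$ receive colour $f_i$.

The *stamp* of a position is its colour together with its parity. Position $i$ *waits for* $T_{i-1}$ if $w_i$ is inner, for $T_{i-2}$ if it starts a streak, and for nothing otherwise. Its label consists of its own stamp and the set of stamps of the positions it waits for. Two labels are dependent if they have the same colour, or if one waits for the stamp of the other. A finite transducer computes these labels.

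A streak with anchor $j$ has colour $f_{j+1}$ and waits only for $T_{j-1}$. Both are determined by $w_1\cdots w_{j-1}$, which proves (b).

For (a), we first show by induction that position $i$ lies above every earlier position other than its anchor. By the induction hypothesis, for $h<i$, every position up to $h$ is below or equal to a member of $T_h$. This settles the cases where $w_i$ is inner or $i$ starts a streak. In the remaining case, $i$ has the same colour and the same anchor as $i-1$, and the claim follows from the one for $i-1$.

It remains to show that an anchor $j$ is independent of every position of its streak. No chain of dependencies then leads from $j$ into the streak.

The colour of $j$ is either $f_j$ or the colour of $j-1$, and $j$ waits for a subset of $T_{j-1}\cup T_{j-2}$. By the choice of $f_{j+1}$, the colour of the streak differs from that of $j$, and from those of all stamps that $j$ waits for.

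In the other direction, we check that no position in $T_{j-1}$ has the stamp of $j$. Position $j-1$ has the other parity. If $j-1$ has an anchor $h$, then $h\in T_{j-2}$, so the colour of $h$ differs from $f_j$. It also differs from the colour of $j-1$, by the previous paragraph applied to $h$. Hence it differs from the colour of $j$. ∎

### Proof of Lemma 16

**Prefixes of codes.** Lemma 15(a) has three consequences.

- A prefix of the trace of a code, with last position $p$, consists of the positions $1,\dots,p$, possibly without the anchor of $p$.
- The view of position $i$ has length $i$ if $w_i$ is inner, and $i-1$ otherwise. An event thus occupies the same position in all codes that contain it.
- Appending an inner wire to a code gives a prime trace.

By the first item, a nondeterministic automaton can read the linearisations of these prefixes. It simulates an automaton for the codes. It may guess an anchor letter without reading it and keep it in memory, but it must then read that letter before simulating any position beyond the streak.

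The language obtained is regular, prefix-closed and closed under commutation. Its minimal automaton, without the rejecting sink, is the required system. By the third item, all its readable traces are visible.

**Open circuits.** On codes of length $n$, let $\approx$ be the equivalence generated by having a common trace prefix of length $n-1$. If $z_1\approx z_2$, then all their prefixes of length $n-1$ lie in one cluster.

*Claim.* Let $z_1,z_2$ be codes that extend a nonempty code $z$ by $k$ letters. Suppose that the added wires form $\xi_1^k$ and $\xi_2^k$, with $\xi_1,\xi_2$ outer, and that the added positions have the same digits in both. Then $z_1\approx z_2$.

The case $k=0$ is trivial. For $k+1$, write the added digits as $at$. There is a walk $(w_0,t_0),\dots,(w_p,t_p)$ in $G_k$ from $(\xi_1,t)$ to $(\xi_2,t)$, with $p\ge1$ and with all intermediate wires inner. For $\xi_1\ne\xi_2$, this is openness. For $\xi_1=\xi_2$, follow one edge of the path given by openness and come back; no gate joins the two outer wires.

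Let $y_0$ and $y_p$ consist of the first $|z|+1$ letters of $z_1$ and $z_2$. For $0<i<p$, let $y_i$ extend $z$ by the inner wire $w_i$ with digit $a$.

The edge from $(w_i,t_i)$ to $(w_{i+1},t_{i+1})$ comes from a gate, of side $\xi\notin\{w_i,w_{i+1}\}$, and from a word of its language. Extend both $y_i$ and $y_{i+1}$ by the streak $\xi^k$ that records this gate, the digit $a$ and this word. By Lemma 15, the two resulting codes agree outside position $|z|+1$, which is maximal in both. They are therefore equivalent.

Counting $z_1$ and $z_2$, each $y_i$ now has two extensions by $k$ letters, both with digits $t_i$. These are equivalent by induction. This proves the claim.

Now take a path from $(\mathsf L,0^k)$ to $(\mathsf R,0^k)$ through inner wires. Its first gate has side $\mathsf R$ and its last has side $\mathsf L$. So it has a vertex $(w,t)$, with $w$ inner, that is incident to edges of both sides. A one-letter code with wire $w$ then has extensions by $\mathsf L^k$ and by $\mathsf R^k$, both with digits $t$.

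By the claim, the prefixes of length $k$ of these two codes lie in one cluster. The codes share only their first event, so this cluster has lag at least $k-1$.

**Blocked circuits.** Let $s$ witness that the circuit is blocked, and let $K$ be a cluster of level $n>s$. Take all codes whose trace has a prefix in $K$, and let $Y$ be the set of their truncations to $n$ letters. By the description of prefixes, every member of $K$ is within distance $2$ of the trace of a member of $Y$.

Two members of $Y$ are related by a *switch at $j$* if they are truncations of two codes of length $n+1$ that agree outside position $j$, and in both of which $j$ is the anchor of $n+1$.

If two codes have a common prefix in $K$, it occupies the same positions in both. Their truncations are then equal or related by a switch. Any two partners are prefixes of one code, so $Y$ is connected by switches.

A switch at $j$ preserves the digit of position $j$ and the gate, because position $n+1$ records both. It therefore either preserves all wires and digits, or moves them along an edge of $\Gamma_n$. Call the switch *early* if $j\le n-s$. A switch that is not early preserves the first $n-s$ letters. It either fixes the last $s$ wires and digits, or moves them along an edge of $\Gamma_s$.

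In any sequence of switches, consider two successive early ones, at $j$ and at $j'$. The code just after the first and the code just before the second have the same first $n-s$ letters. Their addresses end with $\xi^s$ and $\xi'^s$, for some outer wires $\xi,\xi'$. The switches in between give a path of $\Gamma_s$ from address $\xi^s$ to address $\xi'^s$, so $\xi=\xi'$. The two addresses are thus equal. Both $j$ and $j'$ are the anchor of their last position, so $j=j'$.

All early switches of a sequence therefore occur at a single position $j$. At each of them, $j$ is maximal among the first $n-s$ positions. The other $n-s-1$ positions form a trace prefix that is preserved throughout the sequence. If there is no early switch, all the first $n-s$ positions are preserved.

So any two members of $Y$ are at distance at most $2s+2$, and $K$ has diameter at most $2s+6$. By Lemma 6, its lag is at most $(2s+6)|\Sigma|$. Clusters of level at most $s$ have lag at most $s$, so the lag is bounded. ∎
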